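\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Computing geodesics by rounding]
{Computing geodesics in solvable Baumslag-Solitar groups by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Elder's theorem that geodesics in $BS(1,p)$ can be computed in linear time. The algorithm is greedy, produces a normal form, and needs only linear time and linear space on a multitape Turing machine.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{geodesic problem} for a finitely generated group asks for a shortest word representing the same element as a given word. It is NP-hard for free metabelian groups of rank at least two, by work of Myasnikov, Roman'kov, Ushakov and Vershik \cite{MRUV}. In contrast, Elder \cite{Elder} showed that for the metabelian groups
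\[BS(1,p)=\langle a,t \mid tat^{-1}=a^p\rangle,\qquad p\geq 2,\]
a random access machine can solve it in time $O(n)$ and space $O(n\log n)$ on words of length $n$. In this article we give a simpler proof, of a slightly stronger statement.

\begin{thm}\label{thm:main}
Fix $p\geq 2$. There is a deterministic algorithm which converts any word of length $n$ in $a^{\pm1},t^{\pm1}$ into a geodesic word for the same element of $BS(1,p)$, using $O(n)$ time and $O(n)$ bits of space. The output depends only on the group element.
\end{thm}

By counting the letters of the output, one can also compute geodesic length, or compare it with a given bound, in linear time.

Our model of computation is the multitape Turing machine, and implied constants depend on $p$, as in \cite{Elder}. A random access machine simulates each step in constant time, with one array and one pointer for each tape, so the same bounds hold in Elder's model.

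Elder's algorithm, which builds on a procedure of Miller \cite{Miller}, first commutes subwords using linked lists, then follows competing paths through the Cayley graph. Diekert and Laun \cite{DL} obtain another proof within a more general study. They perform Britton reductions, counting an arithmetic operation on $O(n)$-bit integers as one step, and then use dynamic programming. Taback and Walker \cite{TW} construct geodesics by minimizing over a lattice of digit sequences, without considering running time.

Here the input is never rearranged and no candidate paths are compared. We evaluate the input as $a^xt^h$ using two base $p$ counters. We then show that, with finitely many exceptions, one can tell how a geodesic begins from the digits of $x$ next to the radix point. The algorithm prints this beginning, cancels it, and repeats. Each round prints part of a geodesic, so there are at most $n$ rounds.

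The ingredients have a long history. The shape of geodesics in Lemma~\ref{lem:collect} is known \cite{CEG,Groves,Miller}, and we prove it by the usual argument for wreath products (see \cite{Parry}). Base $p$ expansions give the logspace normal form of \cite{EEO}, the word problem is known to be solvable in real time \cite{HR}, and the analysis of a counter is textbook material \cite{CLRS}. Our rounding rule and carrying moves are those of minimal signed digit expansions, for which see Reitwiesner \cite{Reit} when $p=2$, and Heuberger and Prodinger \cite{HP} and Nathanson \cite{Nath} in general. The same digit conditions occur in the unique geodesic representatives of Collins, Edjvet and Gill \cite{CEG}; see also \cite[Section 2]{CEH}. Compared with such classifications, the saving is that we only have to find the beginning of \emph{one} geodesic. This needs no uniqueness proof and no analysis of the leading digits, and one exchange argument covers all $p$. None of the cited results is used below.

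\section{Preliminaries}

Let $G=BS(1,p)$, and write $=_G$ for equality in $G$. For $x=z/p^j$ with $z,j\in\Z$ put $a^x=t^{-j}a^zt^j$. By the defining relation this element depends only on $x\in\Z[1/p]$, and
\[a^xa^y=_G a^{x+y},\qquad ta^x=_G a^{px}t.\]
So every element has the form $a^xt^h$. The pair $(x,h)$ is unique, because $G$ acts on $\mathbb Q$ by $a(z)=z+1$ and $t(z)=pz$, and $a^xt^h$ acts as $z\mapsto p^hz+x$.

The \emph{levels} of a word $w$ are the $t$-exponent sums of its prefixes, and the level of a letter $a^{\pm1}$ in $w$ is the $t$-exponent sum of the prefix before it. Moving all letters $t^{\pm1}$ to the right gives
\begin{equation}\label{eq:value}
w=_G a^xt^h,\qquad x=\sum \pm p^{\,i},
\end{equation}
where $h$ is the $t$-exponent sum of $w$, and the sum has one term $\pm p^i$ for each letter $a^{\pm1}$ at level $i$.

\begin{lem}[Collecting]\label{lem:collect}
If $h\geq0$ then $a^xt^h$ has a geodesic of the form
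\[v=t^{-k}a^{e_0}ta^{e_1}\cdots ta^{e_q}t^{-m},\]
where $k,m\geq 0$, $q=k+h+m$, and the $e_i$ are integers with $\sum_i e_ip^i=p^kx$.
\end{lem}

\begin{proof}
Take any geodesic $w$. Both $0$ and $h$ are levels of $w$, so its lowest and highest levels are $-k$ and $h+m$ for some $k,m\geq0$. Let $e_i$ be the exponent sum of its letters $a^{\pm1}$ at level $i-k$. The resulting word $v$ represents the same element by \eqref{eq:value}, and has no more letters $a^{\pm1}$ than $w$.

The word $wt^{-h}$ starts and ends at level $0$ and visits two levels at distance $q$, so it has at least $2q$ letters $t^{\pm1}$. Hence $w$ has at least $2q-h=k+q+m$ of them, which is the number in $v$.
\end{proof}

\section{Signs of the exponents}\label{sect:signs}

Let the input represent $a^xt^h$. Two operations on words preserve geodesics and take linear time and space. Inverting a word changes the sign of $h$. Interchanging the letters $a$ and $a^{-1}$ changes the sign of $x$ and keeps $h$, by \eqref{eq:value}.

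We apply the first if $h<0$, then the second if the resulting word has $x<0$, and undo them on the output. The signs are found by part one below, which accepts any word. So in part two we may assume $x,h\geq0$.

\section{Algorithm part one}\label{sect:one}

The first part evaluates the input.

\begin{prop}\label{prop:one}
Given a word $w=_G a^xt^h$ of length $n$, we can compute the signs of $x$ and $h$, the base $p$ expansion of $|x|$, and $|h|$ in unary, in time $O(n)$.
\end{prop}

We store expansions with one digit in each cell of a tape, and read a blank as $0$. Both parts of the algorithm use the following subroutine.

\subsection*{Subroutine: Increment}
To add $1$ at the digit under the head, mark its cell. Starting there and moving towards the more significant digits, change each $p-1$ to $0$ until a smaller digit is found. Raise that digit by $1$, return to the mark and remove it.

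A call which resets $j$ digits takes $O(j+1)$ steps, and changes the sum of the digits by $1-j(p-1)\leq 1-j$. This sum is never negative. So if it starts at $D$, and no other operation increases it, then $N$ calls reset at most $D+N$ digits and take $O(D+N)$ steps altogether.

\begin{proof}[Proof of Proposition \ref{prop:one}]
Keep numbers $x^+$ and $x^-$ on two tapes. Initially both are $0$, and the heads are on the units cells, which we label. Read $w$ from left to right. On reading $t$, move both heads to the next more significant cell, and on reading $t^{-1}$, to the next less significant cell. Thus at level $i$ the heads are on the digits of $p^i$. On reading $a$, call Increment on $x^+$, and on reading $a^{-1}$, call it on $x^-$. There are at most $n$ calls, so this pass takes time $O(n)$.

By \eqref{eq:value} we now have $x=x^+-x^-$. Both numbers have $O(n)$ digits, so we can compare them and subtract the smaller from the larger in time $O(n)$. A unary counter finds $h$.
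\end{proof}

\section{Algorithm part two}

The second part reads a geodesic off the expansion of $x$.

For an integer $z$, let $\|z\|$ be its distance to the nearest multiple of $p$. For an integer $x$, let $\rho(x)$ be \emph{the integer nearest to $x/p$, where in case of a tie we take the one with smaller $\|\cdot\|$.} This is well defined: a tie needs $p$ to be even, and then $\|z\|\equiv z \pmod 2$, so $\|z\|\neq\|z+1\|$. Put
\[c(x)=x-p\,\rho(x).\]
Since $\rho(x+p^2)=\rho(x)+p$, the remainder $c(x)$ depends only on $x$ modulo $p^2$.

Call $a^xt^h$ \emph{small} if $h\in\{0,1\}$ and $x\in\{0,1,\ldots,p^4-1\}$. There are finitely many small elements. We fix a geodesic for each, and make this table part of the program.

\begin{prop}\label{prop:two}
Let $x,h\geq0$, and suppose $a^xt^h$ is not small. Then, for some word $u$, it has a geodesic of the form
\begin{enumerate}
\item[(a)] $t^{-1}u$, if $x\notin\Z$;
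\item[(b)] $a^{c(x)}tu$, if $x\in\Z$ and $h>0$;
\item[(c)] $a^{c(x)}tut^{-1}$, if $x\in\Z$ and $h=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $v$ as in Lemma \ref{lem:collect}. If $x\notin\Z$ then $k>0$, which proves (a).

Now let $x\in\Z$. If $k>0$ then $p$ divides $e_0$, and replacing the subword $t^{-1}a^{e_0}t$ by $a^{e_0/p}$ shortens $v$. So $k=0$. Also every $|e_i|<3p$, since $a^{\pm3p}$ equals the shorter word $ta^{\pm3}t^{-1}$. If $q\leq1$, then $h\leq 1$ and $x\leq(3p-1)(p+1)<4p^2\leq p^4$, so the element is small. Therefore $q\geq2$, and
\[v=a^{e_0}ta^{e_1}ta^{e_2}\cdots t^{-m}.\]
If $h=0$ then $m=q>0$. So for both (b) and (c) it is enough to reach $e_0=c(x)$ by altering $e_0,e_1,e_2$, without changing the element or increasing the length.

For $i\in\{0,1\}$ with $e_i\neq0$, a \emph{carry at $i$} is the replacement
\[(e_i,e_{i+1})\ \longmapsto\ (e_i-\sigma p,\ e_{i+1}+\sigma),\qquad \sigma=\operatorname{sign}(e_i).\]
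It preserves the element, since $a^{\sigma p}t=_G ta^\sigma$. If $|e_i|>p/2$, it lowers $|e_i|$ by at least $1$ and raises $|e_{i+1}|$ by at most $1$, so the word stays geodesic. Carrying repeatedly at $0$ and then at $1$, we may assume $|e_0|,|e_1|\leq p/2$. Then
\[y=(x-e_0)/p=e_1+pe_2+\cdots\]
is a nearest integer to $x/p$, and $|e_1|=\|y\|$. If $y=\rho(x)$, then $e_0=c(x)$ as required.

Otherwise there is a tie: $e_0=\sigma p/2$ with $\sigma=\pm1$, $\rho(x)=y+\sigma$, and $\|y+\sigma\|<\|y\|$. Carry at $0$. This turns $e_0$ into $-\sigma p/2=c(x)$. The new $e_1$ is congruent to $y+\sigma$ modulo $p$ and has absolute value at most $p/2+1$, so at most one carry at $1$ restores $|e_1|\leq p/2$. Altogether $|e_0|$ is unchanged, $|e_1|$ has dropped from $\|y\|$ to $\|y+\sigma\|$, and $|e_2|$ has grown by at most $1$. So the word is still geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
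By Section \ref{sect:signs} and Proposition \ref{prop:one} we may start from $x\geq0$ in base $p$ and $h\geq0$ in unary. Set a unary counter $s=0$. While $a^xt^h$ is not small, perform the round which applies:
\begin{enumerate}
\item[(a)] If $x\notin\Z$, print $t^{-1}$ and replace $(x,h)$ by $(px,h+1)$.
\item[(b)] If $x\in\Z$ and $h>0$, print $a^{c(x)}t$ and replace $(x,h)$ by $(\rho(x),h-1)$.
\item[(c)] If $x\in\Z$ and $h=0$, print $a^{c(x)}t$, replace $x$ by $\rho(x)$, and add $1$ to $s$.
\end{enumerate}
When $a^xt^h$ is small, print its geodesic from the table, followed by $t^{-s}$.

\emph{Correctness.} Each round preserves $x,h\geq0$, and replaces the current element by the one represented by $u$ in the matching case of Proposition \ref{prop:two}. As $u$ is a proper subword of a geodesic, the geodesic length drops, so the loop stops after at most $n$ rounds. Substituting any geodesic of the new element for $u$ gives a geodesic of the old element. By induction on the number of rounds, the output is a geodesic for the input. Every choice, including those of Section \ref{sect:signs}, depends only on the group element.

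\emph{Time and space.} Erase the leading zeros of the integer part of $x$ and the trailing zeros of its fractional part, and keep the head on the units cell. Then the cells within distance $4$ of the head tell us whether $x\in\Z$, whether $x<p^4$, and the value of $c(x)$ when $x\in \Z$. To multiply by $p$, move the radix point one place, erasing a leading zero if one appears. To replace $x$ by $\rho(x)$, delete the units digit, which leaves $\lfloor x/p\rfloor$, and call Increment if $c(x)$ was negative.

So apart from Increment each round takes constant time. There are at most $n$ calls to Increment, the initial digit sum is $O(n)$, and nothing else increases it, so these calls take time $O(n)$ in total. So does the final printing, as $s\leq n$. Finally, a Turing machine which runs for $O(n)$ steps uses $O(n)$ cells, each holding a bounded number of bits.
\end{proof}

For example, let $p=2$ and $w=t^{-1}a^{47}t$. The pair $(x,h)$ runs through
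\[(47/2,0)\to(47,1)\to(24,0)\to(12,0),\]
using each kind of round once. With the table entry $t^2a^3t^{-2}$ for $a^{12}$, the output is $t^{-1}\cdot a^{-1}t\cdot t\cdot t^2a^3t^{-2}\cdot t^{-1}$.

\end{document}
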